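\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{C}^\infty}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\emptyset}
\newcommand{\bd}{\partial}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dm}{\mathrm{diam}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Maps with one reversing sheet]{Fixed points for plane maps with one reversing sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a map of the plane take a non-separating continuum into itself.
Fokkink, Mayer, Oversteegen and Tymchatyn found a fixed point in the
continuum when the map is positively oriented, in which case all its
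Brouwer degrees are at least $0$. We reach the same conclusion for every
continuous map whose Brouwer degrees near the continuum are at least $-1$.
This also contains Bell's theorem on homeomorphisms.

The proof rests on a property of any minimal counterexample $(f,X)$ to the
plane fixed point problem: if $f$ is one-to-one near a point of $X$, then
another point of $X$ has the same image. We use this property to extend a
theorem of Blokh and Oversteegen from branched coverings of degree $-2$ to
oriented maps of all degrees. We also find fixed points for real analytic
and piecewise linear maps with Jacobian at least $-1$, and for
antiholomorphic maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\C$ is the plane, $\sphere$ is the sphere, and maps are
continuous. The \emph{topological hull} $T(Y)$ of a plane continuum $Y$ is
the complement of the unbounded component of $\C\sm Y$. If $G\subset\C$ is
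bounded and open, and $w\notin f(\bd G)$, then $\deg(f,G,w)$ is the Brouwer
degree of $f$ on $G$ over $w$.

The plane fixed point problem asks whether non-separating plane continua
have the fixed point property. It is still open \cite{DSZ}. As in
\cite{FMOT}, we consider it in the following form.

\medskip
{\bf Question}: {\em Let $f:\C\to\C$ be a map and $Y$ a continuum with
$f(Y)\subset T(Y)$. Must $f$ fix a point of $T(Y)$?}
\medskip

The answer is yes for orientation-preserving homeomorphisms, by Cartwright
and Littlewood \cite{CL}, and for all homeomorphisms, by Bell \cite{B78}.
Akis \cite{Akis} treated smooth maps with non-negative Jacobian and isolated
singularities. Fokkink, Mayer, Oversteegen and Tymchatyn
\cite[Theorem 10.3]{FMOT} proved that the answer is yes for positively
oriented maps; see also the memoir \cite{BFMOT}. For negatively oriented
maps they obtained a point of period at most two. The strongest later result
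on such maps that we know is due to Blokh and Oversteegen \cite{BO}: if a
branched covering of degree $-2$ is a counterexample, then $Y$ contains a
minimal invariant continuum which is fully invariant.

Our main result allows the map to reverse orientation on one sheet over each
point. It does not require the map to be open, light or confluent.

\begin{thm}\label{main}
Let $f:\C\to\C$ be a map and $Y$ a continuum with $f(Y)\subset T(Y)$.
Suppose that $T(Y)$ has a neighborhood $N$ such that
\[\deg(f,G,w)\ge -1\]
for every bounded open set $G$ with $\ol G\subset N$ and every
$w\notin f(\bd G)$. Then $f$ has a fixed point in $T(Y)$.
\end{thm}

Positively oriented maps are limits of orientation-preserving branched
coverings (see the proof of \cite[Theorem 8.7]{FMOT}), so their degrees are
non-negative. The degrees of a homeomorphism are $0$ or $\pm1$. Thus
Theorem~\ref{main} contains the fixed point theorems of both \cite{FMOT} and
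\cite{B78}. It also applies to maps which are not oriented, such as the fold
$(x,y)\mapsto(x^2,y)$ composed on either side with homeomorphisms, and every
$C^1$ map which is one-to-one on the set where its Jacobian is negative.

The main step is Theorem~\ref{nosimple}, which holds for arbitrary maps. It
says that a minimal counterexample $X$ has no point near which $f$ is
one-to-one and whose image has only one preimage in $X$. The plan of its
proof, to pull back pieces of a channel until they converge to a proper
invariant subcontinuum, is taken from \cite{BO}. There it is carried out
with the covering involution, internal composants and an invariant ray. We
use instead a theta-curve attached to a single small crosscut, so that $f$
needs to be controlled near one point only.

Theorem~\ref{oriented} extends the result of \cite{BO} to all oriented maps:
a minimal counterexample covers itself at least twice. Hence a branched
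covering of any degree has a fixed point in $T(Y)$ if it is one-to-one on
$Y$, or if its critical values in $T(Y)$ are accessible. In the last section
we lower the bound on the Jacobian from $0$ to $-1$ for a class of maps that
includes the real analytic ones, and we treat antiholomorphic maps.

We do not settle the Question, even for negatively oriented maps. In
particular, the fully invariant case in degree $-2$, left open in \cite{BO},
remains open, and we do not know whether $-1$ can be replaced by $-2$ in
Theorem~\ref{main}.

\section{Tools}

If $f(Y)\subset T(Y)$ and $f$ fixes no point of $T(Y)$, then Zorn's Lemma
gives a subcontinuum $X\subset Y$ which satisfies the following.

\medskip
{\bf Standing Hypothesis}: {\em The map $f:\C\to\C$ has no fixed point in
$T(X)$, and the continuum $X$ is minimal with respect to $f(X)\subset T(X)$.}
\medskip

We assume this whenever the letter $X$ is used, and we put $U=\C\sm T(X)$.
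Standard facts about continua can be found in \cite{Nad}.

\subsection{Degree}
The function $w\mapsto\deg(f,G,w)$ is locally constant off $f(\bd G)$ and
vanishes off $f(\ol G)$. For a Jordan domain it is the winding number about
$w$ of the image of the positively oriented boundary. The degree depends only
on the compact set $E=G\cap f^{-1}(w)$, which is relatively open in
$f^{-1}(w)$. So we may denote it by $\deg E$, and it is additive in $E$. If
$E$ is a point near which $f$ is one-to-one, then $\deg E=\pm1$.

\subsection{Crosscuts and variation}
A \emph{crosscut} is an open arc $Q\subset U$ whose closure is an arc with
both endpoints in $X$. Its \emph{shadow} $\Sh(Q)$ is the bounded one of the
two components of $U\sm Q$. If $Q\subset\Sh(Q')$, then
$\Sh(Q)\subset\Sh(Q')$. Since $\bd\Sh(Q)\subset X\cup Q$, the function
\[d_Q(w)=\deg(f,\Sh(Q),w)\]
is defined and locally constant on $U\sm f(Q)$.

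\begin{lem}\label{small}
Let $F\subset U$ be closed in $\C$. For every sufficiently small crosscut
$Q$, the set $F$ misses $Q\cup\Sh(Q)\cup f(Q)$, and $d_Q=0$ on $F$. In
particular, a given neighborhood of $X$ contains the shadows of all
sufficiently small crosscuts.
\end{lem}

\begin{proof}
Enlarge $F$ to the complement of an open Jordan domain containing $T(X)$.
If $Q$ is small, this connected unbounded set misses $Q$ and $f(Q)$.
\end{proof}

Suppose that $f(\ol Q)\cap\ol Q=\0$. Orient $Q$ with its shadow on the left,
and let it run from $a$ to $b$. Take $w\in Q$ and a half-line in $U$ from $w$
to $\infty$. Close up the path $f|_{\ol Q}$ by a path from $f(b)$ to $f(a)$
which misses the half-line. The winding number of the resulting loop about
$w$ does not depend on these choices. It is Bell's \emph{variation}
$\var(f,Q)$; see \cite[Section 2]{FMOT}. We may close up by $f|_A$, where
$A$ is an arc in $\Sh(Q)\cup\{a,b\}$ so close to $X$ that $Q\cup A$ surrounds
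$f^{-1}(w)\cap\Sh(Q)$. Therefore
\[\var(f,Q)=d_Q(w)\qquad\text{for all }w\in Q.\]

\begin{lem}\label{good}
Let $Q$ be a crosscut of negative variation. Suppose that $f$ is one-to-one
on $\ol Q$ and $f(Q)\cap X=\0$. Then $f(Q)$ is a crosscut,
$Q\cup\Sh(Q)\subset\Sh(f(Q))$, and $d_Q<0$ on $\Sh(f(Q))$.
\end{lem}

\begin{proof}
The function $d_Q$ is negative on $Q$ and zero near $\infty$. So $f(Q)$
meets $U$ and separates $Q$ from $\infty$ in $U$. Since it misses $X$, it is
a crosscut, and $Q$ lies in its shadow. On this shadow $d_Q$ is constant.
\end{proof}

\subsection{The outchannel}
We use the following theorem, which goes back to Bell \cite{B67}. See
\cite[Lemmas 6.3, 6.4 and Theorem 6.5]{FMOT} or \cite[Chapter 6]{BFMOT}.

\begin{thm}[Dense Outchannel]\label{channel}
The continuum $X$ is indecomposable and $f(X)=X=\bd T(X)$. There are a
one-to-one map $R:[0,\infty)\to U$ and pairwise disjoint crosscuts
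$C_0,C_1,\dots$ with the following properties, where $H_n=C_n\cup R[n,n+1]$.
\begin{enumerate}
\item $R^{-1}(C_n)=\{n\}$ and $R^{-1}(\Sh(C_n))=(n,\infty)$.
\item $\dm(H_n)\to0$, and the set of accumulation points of $R(t)$ as
$t\to\infty$ is $X$.
\item $f(\ol{H_n})\cap\ol{H_n}=\0$ and $\var(f,C_n)<0$.
\end{enumerate}
\end{thm}

In \cite{FMOT} the result is phrased in terms of Kulkarni-Pinkall chords.
The chords crossing a negative geometric outchannel have negative variation.
Together with the gaps between them they fill a strip which accumulates on
all of $X$, and their diameters tend to zero along it. To get the form above,
choose a sequence of these chords running down the strip in steps that tend
to zero, and join each to the next by a short arc between them. The
assumption in \cite{FMOT} that $f$ is perfect can be met by changing $f$ far
from $X$. We shall not need the uniqueness of the outchannel.

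Observe that the shadows $\Sh(C_n)$ decrease, and that every open set which
meets $X$ contains infinitely many of the sets $\ol{H_n}$.

\begin{lem}\label{earlier}
We have $d_{C_n}<0$ on $H_n$. For each $k$, the set $f(C_n)$ meets $R[k,n]$
for all large $n$.
\end{lem}

\begin{proof}
The set $H_n$ is connected, contains $C_n$ and misses $f(C_n)$. This gives
the first assertion. For large $n$, Lemma~\ref{small} gives
$d_{C_n}(R(k))=0$, whereas $d_{C_n}(R(n))<0$.
\end{proof}

\section{Simple points}

\begin{defn}[Simple Point]
A point $x\in X$ is \emph{simple} if $f$ is one-to-one on a neighborhood of
$x$ in $\C$ and $X\cap f^{-1}(f(x))=\{x\}$.
\end{defn}

\begin{thm}[No Simple Points]\label{nosimple}
Under the Standing Hypothesis, $X$ has no simple point.
\end{thm}

The proof occupies this section. Suppose that $x$ is simple. By compactness
and invariance of domain there are disjoint open sets $V\ni x$ and $V'$, and
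a neighborhood $M$ of $X$, such that $f:V\to V'$ is a homeomorphism and
$M\cap f^{-1}(V')\subset V$. Let $g:V'\to V$ be its inverse. Since $f(X)=X$,
we have $f(V\sm X)\cap X=\0$.

Call $n$ \emph{good} if $\ol{H_n}\subset V$ and $\Sh(C_n)\subset M$. There
are infinitely many good $n$. Lemma~\ref{good} applies to each such $C_n$,
so every point of $\Sh(f(C_n))$ has a preimage in $\Sh(C_n)$. Hence
\begin{equation}\label{unique}
f^{-1}(w)\cap\Sh(C_n)=\{g(w)\}\qquad\text{for }w\in V'\cap\Sh(f(C_n)).
\end{equation}
Fix a good $s$. Put $Q=C_s$, $Q'=f(Q)$ and $p=R(s)$, and let $a,b$ be the
endpoints of $Q$.

\subsection{A theta-curve}
We first prolong $Q$ slightly at both ends, until its image meets the
channel again.

\begin{lem}\label{theta}
There are arcs $J$, $\beta$ and $\sigma$ with the following properties.
\begin{enumerate}
\item $J=I_a\cup Q\cup I_b\subset V$, where $I_a$ and $I_b$ are disjoint
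non-degenerate arcs which meet $\ol Q$ only in $a$ and $b$, respectively.
\item $\beta\subset\Sh(Q)$ joins the endpoints of $f(J)$ and otherwise misses
$f(J)$.
\item $\sigma$ joins a point $p'\in Q'$ to a point of $\beta$ and otherwise
misses $f(J)\cup\beta$. It lies in $\Sh(Q')\cup\{p'\}$, and it meets $Q$ only
in $p$, where it enters $\Sh(Q)$.
\item $J$ meets $\beta\cup\sigma$ only in $p$ and possibly in endpoints of
$J$.
\end{enumerate}
\end{lem}

\begin{proof}
Follow a half-line from $p$ to $\infty$ through the unbounded component of
$U\sm Q$ until it first meets $Q'$. This gives an arc $\sigma_0$ between $p$
and a point $p'\in Q'$. By Lemma~\ref{earlier} there is $k>s$ such that
$f(C_n)$ meets $R[s+1,n]$ for all $n\ge k$. Choose disjoint neighborhoods of
$a$ and $b$ in $V$ such that they and their images miss
$\sigma_0\cup R[0,k]$. Take them so small that $H_n\subset V$ whenever
$R[n,n+1]$ meets one of them.

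Since $R$ accumulates at $a$ and $b$, we can prolong $\ol Q$ inside these
neighborhoods to an arc $J^*$ with both endpoints on $R[0,\ell]$, for some
integer $\ell$. Shorten the two prolongations so that they meet $R[0,\ell]$
only in their final points $z_a$ and $z_b$.

We have $z_a\in R[n,n+1]$ for some $n$ with $k\le n<\ell$. The set $f(H_n)$
is arcwise connected, contains $f(z_a)$ and meets $R[s+1,\ell]$. It lies in
$V'\sm X$, so it misses $X\cup Q$ and is contained in $\Sh(Q)$. Thus there is
an arc (or point) $\alpha_a\subset V'\cap\Sh(Q)$ joining $f(z_a)$ to
$R[s+1,\ell]$. Choose $\alpha_b$ in the same way and put
\[P=R[s+1,\ell]\cup\alpha_a\cup\alpha_b\subset\Sh(Q).\]
This is an arcwise connected continuum which misses $\ol{Q'}$.

Let $J$ be the smallest subarc of $J^*$ which contains $\ol Q$ and whose
endpoints both map into $P$. Let $\beta$ be an arc in $P$ joining the
endpoints of $f(J)$. Let $\sigma$ consist of $\sigma_0$ followed by an arc in
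$R[s,s+1]\cup P$ from $p$ to its first point on $\beta$. Then (1)--(3) hold.
So does (4), because $\alpha_a\cup\alpha_b$ misses $V$.
\end{proof}

Put $L_a=f(I_a)$ and $L_b=f(I_b)$. The theta-curve
$\Theta=f(J)\cup\beta\cup\sigma$ has three complementary domains in
$\sphere$. Let $\Delta$ be the closure of the one bounded by
$f(J)\cup\beta$. It is a closed disk with four consecutive sides $\ol{Q'}$,
$L_a$, $\beta$, $L_b$. Let $D_1$ and $D_2$ be the other two domains, with
$L_a\subset\bd D_1$ and $L_b\subset\bd D_2$.

Apart from its endpoints, $J$ meets $\Theta$ only at $p$, where it crosses
$\sigma$. So \emph{one of the two open arcs into which $p$ divides $J$ lies
in $D_1$, and the other lies in $D_2$.} In particular, one of the points
$a,b$ is in $D_1$ and the other is in $D_2$.

\subsection{Bridges}
Let $n>s$ be good, and put $W=\Sh(C_n)$ and $W'=\Sh(f(C_n))$. Then
$W\subset W'$. By Lemma~\ref{small} we may take $n$ so large that $W'$ misses
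$\beta\cup\sigma$. The crosscut $Q'$ misses $f(C_n)$ and contains $p'$, so it
misses $W'$ as well. Thus $W'$ meets $\Theta$ only in non-endpoints of the
arcs $L_a$ and $L_b$.

A \emph{bridge} is a continuum in $\Delta\cap W'$ which meets both $L_a$ and
$L_b$.

\begin{lem}\label{cross}
Every continuum $K\subset W'$ which meets both $D_1$ and $D_2$ contains a
bridge. In particular, bridges exist.
\end{lem}

\begin{proof}
Otherwise $K\cap\Delta$ is the union of disjoint compact sets
$A_1\supset K\cap L_a$ and $A_2\supset K\cap L_b$. Since
$K\cap\bd D_i\subset A_i$, the two sets $A_i\cup(K\cap D_i)$ are closed. They
are disjoint and non-empty, and they cover $K$, a contradiction. A tail of
$R$ lies in $W'$ and accumulates at $a$ and $b$, so some subarc of it meets
both $D_1$ and $D_2$.
\end{proof}

\begin{lem}[Lifting]\label{lift}
For each bridge $K$ there is a continuum $\wt K\subset W$ such that
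$f(\wt K)=K$ and $\wt K\cap V=g(K\cap V')$. Moreover, $\wt K$ contains a
bridge.
\end{lem}

\begin{proof}
Since $f(\bd W)$ misses $W'$, the set $f^{-1}(K)\cap W$ is compact. Take
$w\in K\cap L_a$, and let $\wt K$ be the component of this set containing
$g(w)$. Suppose that $w'\in K\sm f(\wt K)$. Then there is an open set $G$
with $\wt K\subset G\subset W$ such that $\bd G$ misses $f^{-1}(K)$ and $G$
misses $f^{-1}(w')$. The function $\deg(f,G,\cdot)$ is constant on $K$. But
it is $0$ at $w'$, and by \eqref{unique} it is $\pm1$ at $w$. So
$f(\wt K)=K$, and \eqref{unique} gives the formula for $\wt K\cap V$.

It follows that $\wt K$ contains non-endpoints of both $I_a$ and $I_b$. Hence
it meets $D_1$ and $D_2$, and Lemma~\ref{cross} applies.
\end{proof}

Order $L_a$ starting from $f(a)$, and let $u(K)$ be the first point of a
bridge $K$ on $L_a$. Among the components of $\wt K\cap\Delta$ which are
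bridges, let $\Phi(K)$ be the one for which $u$ is least. It exists because
the union of the components which meet $L_b$ is compact. We have
$f(\Phi(K))\subset K$.

\begin{lem}[Monotonicity]\label{order}
If $K$ and $K'$ are disjoint bridges and $u(K')<u(K)$, then $\Phi(K)$ and
$\Phi(K')$ are disjoint and $u(\Phi(K'))<u(\Phi(K))$.
\end{lem}

\begin{proof}
The continua $\wt K$ and $\wt{K'}$ are disjoint, since their images are. We
first show that every path in $\Delta$ from $\ol{Q'}$ to $\wt K$ meets
$\wt{K'}$.

The disk $\Delta$ lies on one side of the arc $f(J)$, so $g(\Delta\cap V')$
lies on one side of $J$. Call this the outer side. By Lemma~\ref{lift},
$\wt K$ and $\wt{K'}$ approach $J$ from the outer side only. Along $Q'$, the
disk $\Delta$ lies on the side opposite to $\Sh(Q')$, because $\sigma$ leaves
$p'$ into $\Sh(Q')$. By \eqref{unique}, applied to $C_s$, the map $g$ takes
the shadow side of $Q'$ to the shadow side of $Q$. Therefore the subarc
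$\sigma_0$ of $\sigma$ from $p'$ to $p$ also arrives at $J$ from the outer
side.

Suppose that a path $\pi$ in $\Delta$ joins $\ol{Q'}$ to $\wt K$ and misses
$\wt{K'}$. It can meet $J$ only in endpoints of $J$. Slit the sphere along
$J$. In the resulting closed disk,
\[\sigma_0\cup\ol{Q'}\cup\pi\cup\wt K\qquad\text{and}\qquad\wt{K'}\]
are disjoint continua. Take $v\in K'\cap L_b$. On the outer copy of $J$ the
points
\[g(u(K)),\quad g(u(K')),\quad p,\quad g(v)\]
occur in this order. The first and third belong to one continuum, and the
second and fourth belong to the other. This is impossible in a disk.

So $\wt{K'}\cap\Delta$ separates $\ol{Q'}$ from $\Phi(K)$ in $\Delta$. By
unicoherence of $\Delta$, one of its components does. That component meets
$L_b$, and it meets $L_a$ before $u(\Phi(K))$. It is therefore a bridge, and
the Lemma follows from the choice of $\Phi(K')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nosimple}]
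Let $K_0$ be a bridge and put $K_{j+1}=\Phi(K_j)$. The compact set
$Z_n=\limsup_j K_j$ lies in $\Delta\cap\ol{W'}$, and $f(Z_n)\subset Z_n$.

We claim that $Z_n$ is connected. If $K_j\cap K_{j+1}\ne\0$ for all $j$, then
$Z_n$ is the decreasing intersection of the continua
$\ol{\bigcup_{i\ge j}K_i}$. Otherwise Lemma~\ref{order} shows that the
sequence $u(K_j)$ is eventually monotone. It then converges, so
$\liminf K_j\ne\0$, and again $Z_n$ is connected.

Now let $n\to\infty$ through good integers. The disk $\Delta$ does not depend
on $n$. By Lemma~\ref{small}, a subsequence of the $Z_n$ converges in the
Hausdorff metric to a continuum $Z\subset X\cap\Delta$, and $f(Z)\subset Z$.
Since $a\in X\sm\Delta$, this contradicts the minimality of $X$.
\end{proof}

\section{Branches of the inverse}

To deal with maps which are not light we need a version of
Theorem~\ref{nosimple} in which the local inverse has continua as values.

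\begin{defn}[Branch]
A \emph{branch} over a set $B\subset\C$ is an upper semicontinuous function
which assigns to each $w\in B$ a continuum $g(w)\subset f^{-1}(w)$, possibly
a point.
\end{defn}

We write $g(A)=\bigcup_{w\in A}g(w)$. This set is compact if $A$ is compact,
and connected if $A$ is connected. The function $w\mapsto T(g(w))$ is also
upper semicontinuous, since a non-separating continuum has arbitrarily small
disk neighborhoods.

\begin{thm}\label{nobranch}
Assume the Standing Hypothesis, and let $B$ be a closed disk whose interior
meets $X$. Then there is no branch $g$ over $B$ such that
\begin{enumerate}
\item $X\cap f^{-1}(w)=X\cap T(g(w))$ for all $w\in B$, and
\item $f$ has no fixed point in $T(X\cup g(B))$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $g$ is such a branch. Put $F_w=T(g(w))$ and
$F=\bigcup_{w\in B}F_w$. Take $y\in X$ in the interior of $B$. Since
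$f(y)\ne y$, (1) gives $y\notin F_y$. After shrinking $B$ about $y$ we may
assume that $B\cap F=\0$.

The sets $F_w$ are pairwise disjoint. If not, some $g(w')$ lies in a bounded
complementary domain of some $g(w)$. Then so does the connected set
$g(B\sm\{w\})$, and $F\subset F_w$. By (1) and $f(X)=X$, this gives
$X\cap B=\{w\}$, which is absurd.

By Moore's theorem (see \cite[Section 25]{Dav}) the quotient of the plane
obtained by collapsing each $F_w$ to a point is a plane. Let $m:\C\to\C$ be
the quotient map. Define $\hat f$ to be $f$ off $F$, and to have the value
$w$ on $F_w$. It is continuous, because $\bd F\subset g(B)$, and by (1) it
agrees with $f$ on $X$. Write $\hat f=h\circ m$, and put
\[f_1=m\circ h,\qquad X_1=m(X).\]
Then $h(X_1)=X$ and $f_1(X_1)=X_1$. We check that $(f_1,X_1)$ satisfies the
Standing Hypothesis.

The non-separating continuum $A=T(X\cup g(B))$ contains $F$. So $m(A)$ is
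non-separating and contains $T(X_1)$. If $f_1$ fixes $q\in m(A)$, then
$z=h(q)$ satisfies $m(z)=q$. Hence $z\in A$ and $\hat f(z)=z$. As
$\hat f(F)=B$ misses $F$, we get $z\notin F$ and $f(z)=z$, contrary to (2).

Next let $X_2\subset X_1$ be minimal with respect to
$f_1(X_2)\subset T(X_2)$. By Theorem~\ref{channel}, $f_1(X_2)=X_2$. Then
$h(X_2)$ is an $f$-invariant subcontinuum of $X$, so it equals $X$. Thus
$X_2=m(h(X_2))=X_1$.

Finally, $e(w)=m(F_w)$ defines an embedding $e:B\to\C$, and $x=e(y)$ belongs
to $X_1$. By invariance of domain, $e(B)$ is a neighborhood of $x$. The map
$f_1$ is one-to-one on it, since $f_1\circ e=m|_B$. If $z\in X$ and
$f_1(m(z))=f_1(x)$, then $m(f(z))=m(y)$. Hence $f(z)=y$, and (1) gives
$m(z)=x$. So $x$ is a simple point of $X_1$, contrary to
Theorem~\ref{nosimple}.
\end{proof}

\section{Fixed points for maps with one reversing sheet}

In this section we prove Theorem~\ref{main}. Suppose that it fails, and let
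$X\subset Y$ satisfy the Standing Hypothesis. We may replace $N$ by an open
Jordan domain which contains $T(X)$ and no fixed point. After discarding the
first few crosscuts in Theorem~\ref{channel}, we may assume that
$\ol{\Sh(C_0)}\subset N$.

A \emph{piece over $w$} is a compact subset of $N\cap f^{-1}(w)$ which is
relatively open in $f^{-1}(w)$. By hypothesis every piece has degree at least
$-1$. Let $\Omega$ be the open set of those $w$ over which there is a piece of
negative degree. For $w\in\Omega$, let $g(w)$ be the intersection of all such
pieces.

\begin{lem}[The Reversing Branch]\label{branch}
The function $g$ is a branch over $\Omega$.
\end{lem}

\begin{proof}
If $E$ and $E'$ are negative pieces over $w$, then
\[\deg(E\cap E')=-2-\deg(E\cup E')\le-1.\]
So negative pieces are closed under finite intersections. Hence $g(w)$ is
compact and non-empty, and each of its neighborhoods contains a negative
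piece.

Suppose that two disjoint open sets cover $g(w)$. They divide some negative
piece into two pieces. One of these is negative and so contains $g(w)$. Thus
$g(w)$ is connected. Finally, each neighborhood of $g(w)$ contains an open
set $G$ with $\ol G\subset N$ and $\deg(f,G,w)<0$. The same inequality holds
for $w'$ near $w$, and it implies $g(w')\subset G$.
\end{proof}

By Lemma~\ref{earlier}, $H_n\subset\Omega$ and $g(H_n)\subset\Sh(C_n)$. So
for every $k$,
\[E_k=g(R[k,\infty))\]
is a connected subset of $\Sh(C_k)$.

\begin{lem}\label{dense}
We have $X\subset\ol{E_k}$ for every $k$. Moreover,
$X\cap f^{-1}(w)\subset g(w)$ for every $w\in\Omega$.
\end{lem}

\begin{proof}
For large $n$, the shadow of $C_n$ misses the compact set $g(R(k))$ and
contains $g(R(n))$. So $E_k$ meets $C_n$ for all large $n$, which proves the
first assertion. Now let $x\in X$ and $f(x)=w\in\Omega$. Write $x=\lim x_j$
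with $x_j\in E_0$. Then $x_j\in g(f(x_j))$ and $f(x_j)\to w$. By upper
semicontinuity, $x\in g(w)$.
\end{proof}

So far $g$ is only known to be defined along the channel. The next lemma
shows that its domain reaches $X$. Fix a point $q\in E_0$.

\begin{lem}\label{reach}
There are a Jordan domain $G$ with $\ol G\subset N\sm\{q\}$ and a point
$y\in X$ such that $\deg(f,G,y)<0$.
\end{lem}

\begin{proof}
Let $\Gamma\subset U$ be a half-line from $q$ to $\infty$. Choose $Q=C_s$ so
that $Q\cup\Sh(Q)$ misses $\Gamma$. Let $a,b$ be its endpoints, and let
$\Gamma'$ be a half-line from $p=R(s)$ to $\infty$ through the unbounded
component of $U\sm Q$. Take a neighborhood $M\subset N$ of $X$ such that
$M\cup f(M)$ misses $\Gamma\cup\Gamma'$, and take $k>s$ with
$\Sh(C_k)\subset M$.

By the Schoenflies theorem there are disjoint closed topological disks in
$M$, centered at $a$ and $b$, each of which meets $\ol Q$ in a radius. Take
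them so small that their images miss $\ol Q$. The connected set $E_k$ meets
both disks. It lies in the open set $\Sh(C_k)\sm f^{-1}(\ol Q)$, because
$f(E_k)=R[k,\infty)$. Hence this open set contains an arc which joins the two
disks and meets them only in its endpoints. Adding two radii, we get an arc
$A\subset M$ between $a$ and $b$ such that $S=Q\cup A$ is a simple closed
curve and $f(S)\cap\ol Q=\0$.

Let $G$ be the bounded complementary domain of $S$. Then $\ol G\subset N$,
and $q\notin\ol G$ because $\Gamma$ misses $S$. Since $\Gamma'\sm\{p\}$
misses $S$, the domain $G$ lies on the shadow side of $Q$. Since $f(A)$
misses $\Gamma'$, we conclude that $\deg(f,G,p)=\var(f,Q)<0$. The degree is
constant on $\ol Q$, so we may take $y=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ and $y$ be as in Lemma~\ref{reach}, and let $B$ be a small closed
disk about $y$. Then $B\subset\Omega$ and $g(B)\subset G$. We show that $g$
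has the two properties excluded by Theorem~\ref{nobranch}. The second holds
because $T(X\cup g(B))\subset N$. For the first, by Lemma~\ref{dense}, it is
enough to show that $X$ misses the bounded complementary domains of $g(w)$
for each $w\in B$.

Suppose that $w\in X$. The connected set $E_0$ misses $g(w)$, since
$f(E_0)\subset U$. It contains $q\notin\ol G$, so it lies in the unbounded
complementary domain of $g(w)$. As $X\subset\ol{E_0}$, our assertion follows.

In particular $y\notin T(g(y))$, because $f(y)\ne y$. If $B$ is small enough,
then $y\notin T(g(w))$ for all $w\in B$. For $w\in B\sm X$, the continuum $X$
misses $g(w)$ and contains $y$, so it misses $T(g(w))$. This completes the
proof.
\end{proof}

\begin{cor}
Let $f(Y)\subset T(Y)$. Suppose that $f$ is $C^1$ on a neighborhood of $T(Y)$
and one-to-one on the part of this neighborhood where $\det Df<0$. Then $f$
has a fixed point in $T(Y)$.
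\end{cor}

\begin{proof}
Over a regular value every degree is at least $-1$, and regular values are
dense by Sard's theorem.
\end{proof}

\section{Fixed points for oriented maps}

A perfect (that is, proper) surjection $f:\C\to\C$ is \emph{oriented} if
$f(T(S))\subset T(f(S))$ for each simple closed curve $S$. By approximation
the same inclusion then holds for every continuum. By
\cite[Lemmas 8.5 and 8.6]{FMOT}, an oriented map factors as
$f=\varphi\circ m$, where $\varphi$ is a finite branched covering of the
plane and $m$ is a perfect surjection of the plane whose fibers are
non-separating continua. By the critical values of $f$ we mean those of
$\varphi$. There are finitely many of them.

\begin{thm}\label{oriented}
Let $f$ be oriented and assume the Standing Hypothesis. If $y\in X$ is not a
critical value, then $X$ meets at least two components of $f^{-1}(y)$.
\end{thm}

\begin{proof}
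Otherwise $m(X)\cap\varphi^{-1}(y)$ is a single point $z$. Let $B$ be a small
closed disk about $y$, and let $\psi$ be the continuous inverse of $\varphi$
on $B$ with $\psi(y)=z$. Then $g(w)=m^{-1}(\psi(w))$ is a branch with
non-separating values. If $B$ is small, then
$m(X)\cap\varphi^{-1}(B)\subset\psi(B)$, which gives (1) of
Theorem~\ref{nobranch}. Also $f$ maps $T(X\cup g(B))$ into $T(X\cup B)$, and
for small $B$ the latter set contains no fixed point. So (2) holds as well, a
contradiction.
\end{proof}

For a branched covering of degree $-2$, Theorem~\ref{oriented} says that
$f^{-1}(X)=X$. This is the main theorem of \cite{BO}. In arbitrary degree we
obtain two fixed point theorems. The first is immediate.

\begin{cor}
Let $f$ be oriented and $f(Y)\subset T(Y)$. If $f|_Y$ is one-to-one, or more
generally has connected point inverses, then $f$ has a fixed point in $T(Y)$.
\end{cor}

\begin{cor}
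Let $f$ be a finite branched covering of the plane with $f(Y)\subset T(Y)$.
If each critical value in $T(Y)$ is accessible from $\C\sm T(Y)$, then $f$
has a fixed point in $T(Y)$.
\end{cor}

\begin{proof}
Suppose not, and let $X\subset Y$ satisfy the Standing Hypothesis. Join each
critical value to $\infty$ by a half-line which meets $T(Y)$ at most in its
initial point. Let $F$ be the finite set of preimages of critical values. The
set $X\sm F$ is connected, because it contains a composant of the
indecomposable continuum $X$, and composants are dense and connected. Its
image lies in one complementary domain of the union of the half-lines. This
domain is simply connected and $f$ is a covering over it. So $f$ is
one-to-one on $X\sm F$, and every point of $X\sm F$ is simple. This
contradicts Theorem~\ref{nosimple}.
\end{proof}

\section{Fixed points for tame maps}

The results of this section allow any number of reversing sheets.

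\begin{defn}[Tame Map]
A map $f:\C\to\C$ is \emph{tame on $Y$} if the set of points of $Y$ which have
no neighborhood in $\C$ on which $f$ is one-to-one is mapped into a countable
union of arcs.
\end{defn}

Branched coverings, piecewise linear maps and smooth maps with isolated
singularities are tame on every continuum. So is a map which is real analytic
near $Y$. Indeed, either its Jacobian vanishes only on a countable union of
points and analytic arcs, or its rank is at most one throughout, and in both
cases its critical values lie in countably many arcs.

\begin{lem}\label{tame}
Assume the Standing Hypothesis, and let $f$ be tame on $X$. Then there are
arbitrarily small crosscuts which satisfy the hypotheses of Lemma~\ref{good}.
\end{lem}

\begin{proof}
An arc meets $X$ in a nowhere dense subset of $X$. Otherwise $X$ would
contain an arc with non-empty interior in $X$, which is impossible in an
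indecomposable continuum. Cover the points of $X$ near which $f$ is
one-to-one by countably many closed disks $B_i$, such that $f$ is one-to-one
on an open set $G_i\supset B_i$. Since $f(X)=X$, Baire's theorem gives an
index $i$ and an open set $V'\subset f(G_i)$ with
\[\0\ne V'\cap X\subset f(X\cap B_i).\]
The open set $V=G_i\cap f^{-1}(V')$ meets $X$, and $f(V\sm X)\cap X=\0$. Any
$C_n$ with $\ol{C_n}\subset V$ will do.
\end{proof}

The next proof compares the areas of two shadows, a device used for
homeomorphisms by Cartwright and Littlewood \cite{CL}.

\begin{thm}\label{jacobian}
Let $f(Y)\subset T(Y)$, and let $f$ be tame on $Y$. Suppose that $f$ is
Lipschitz on a neighborhood of $Y$, and that $\det Df\ge-1$ almost everywhere
in it. Then $f$ has a fixed point in $T(Y)$.
\end{thm}

\begin{proof}
Suppose not. Take $X\subset Y$ and a crosscut $Q$ as in Lemma~\ref{tame},
with $\ol{\Sh(Q)}$ in the given neighborhood. Put $W=\Sh(Q)$ and
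$W'=\Sh(f(Q))$. By Rademacher's theorem and the area formula
\cite[Chapter 3]{EG}, almost every $w\in W'$ has finitely many preimages in
$W$, at each of which $Df$ exists and is invertible. The signs of $\det Df$
at these points add up to $d_Q(w)<0$. So one of them lies in
$W^-=\{z\in W:\det Df(z)<0\}$. By the area formula again,
\[\mathrm{area}(W')\le\int_{W^-}|\det Df|\le\mathrm{area}(W).\]
But $W'$ contains $W$ and a neighborhood of $Q$, so its area is larger than
that of $W$.
\end{proof}

The last proof adapts the classical argument for the landing of periodic
external rays; see \cite[Section 18]{Mil}.

\begin{thm}\label{anti}
Let $f(Y)\subset T(Y)$, and let $f$ be antiholomorphic on a neighborhood of
$Y$. Then $f$ has a fixed point in $T(Y)$.
\end{thm}

\begin{proof}
Suppose not, and take $X$, $Q$, $W$ and $W'$ as in the previous proof. Since
$f(X)=X$, the map $f$ is not constant near $X$, and it has only finitely many
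critical points there. By Lemma~\ref{small} we may assume that $W$ contains
none of them, and that $|f(z)-z|\ge\varepsilon>0$ on $W$.

The map $f:W\cap f^{-1}(W')\to W'$ is a proper local homeomorphism, and its
domain is not empty. It is therefore a covering of the simply connected
domain $W'$, and has an antiholomorphic right inverse
$g:W'\to W\subsetneq W'$. Let $\delta(w)$ be the distance from $w$ to $g(w)$
in the hyperbolic metric of $W'$. Since $|g(w)-w|\ge\varepsilon$, Koebe's
theorem shows that $\delta(w)\to\infty$ as $w\to\bd W'$. So $\delta$ attains
a minimum. On the other hand, the Schwarz-Pick Lemma gives
$\delta(g(w))<\delta(w)$ for every $w$, a contradiction.
\end{proof}

\end{document}
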